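\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[english]{babel}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\Gnh{\Gamma^{nh}}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}
\parskip=\medskipamount

\begin{document}

\title{A short proof of the conditions for geodesic extensions\\ of nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a purely kinetic system with linear nonholonomic constraints, Belrhazi and Mestdag characterized the Riemannian metrics that preserve the constrained Lagrangian and have the nonholonomic trajectories among their geodesics. We give a short proof of their result, which is global and needs no connection. Their algebraic and PDE conditions are the components of a single covector, which we compute with the product rule. Any solution then yields a Riemannian metric by an orthogonal direct sum. We also recover their Gauss-type conditions and their criterion for Chaplygin systems, and we illustrate the construction with the rolling disk.
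\end{abstract}

\section{Introduction}

A free mechanical system moves along the geodesics of its kinetic energy metric $g$. If its velocities are confined to a distribution $\D$, as happens for rolling wheels, the motion is governed by the Lagrange-d'Alembert equations \cite{Bloch}, and the trajectories are in general no longer geodesics of $g$. They may still be geodesics of another metric $\hat g$, which is then called a geodesic extension. The search for such a metric is one version of the Hamiltonization problem (see e.g.\ \cite{BFM,radial}).

Belrhazi and Mestdag \cite{BM} studied the case where $\hat g$ and $g$ agree on $\D$. Their main result (Lemma~2 and Proposition~4 of \cite{BM}) has two parts. First, $\hat g$ has the required geodesics precisely when its mixed components satisfy an algebraic condition $(A)$ and a PDE condition $(B)$. Second, every solution of these conditions can be completed to a positive-definite metric.

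Their proof expresses the dynamics in Christoffel symbols and compares the Koszul formulae of the two metrics. The two implications are treated separately, one of them by inverting a Schur complement, and the Christoffel symbols are then converted back into Lagrange multipliers. Positivity is obtained in a local frame, from Sylvester's law of inertia and an eigenvalue bound. The sequel \cite{BM2} follows the same route.

We avoid all of these steps. The Lagrangians $L$ and $\hat L$ of the two metrics agree on the constraints, so $\hat L-L$ is a combination of the constraint functions. The product rule therefore gives the Euler-Lagrange covector of $\hat L$ along a nonholonomic trajectory. Its components are the left-hand sides of $(A)$ and $(B)$, which proves both implications at once. For positivity we only have to replace $\hat g$ by $g$ on the $\hat g$-orthogonal complement of $\D$.

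The ingredients have a history. Adding multiples of the constraints to a Lagrangian is the classical device of vakonomic mechanics \cite{AKN}, and it was applied to nonholonomic dynamics by Fernandez and Bloch \cite{FB} and by Crampin and Mestdag \cite{CM}. The last paper is the closest to our argument. Its Corollaries~1 and~2 contain $(A)$ and $(B)$, up to a sign, as conditions for the consistency of the nonholonomic and vakonomic problems, and show that they suffice for the dynamics to be the restriction of an Euler-Lagrange field. The resemblance is noticed in \cite{BM}, but it is not used there. Our point is that \emph{every} candidate $\hat L$ has this vakonomic form, so that one computation decides the question. For Chaplygin systems, metrics that make $\D$ orthogonal to the group orbits were used in \cite{AMM}.

Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} contains the complete proof of the main result. The later sections are consequences: the Gauss-type conditions of \cite{BM} in Section~\ref{sec4}, Chaplygin systems in Section~\ref{sec5} and an example in Section~\ref{sec6}. We close with the conformal version of \cite{BM2}.

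\section{Lagrangian systems and nonholonomic systems}\label{sec2}

Let $(Q,g)$ be a Riemannian manifold, $L(v)=\frac12g(v,v)$ its kinetic energy and $\D$ a distribution of constant rank. We write $\C$ for $\D$ viewed as a submanifold of $TQ$. All objects are smooth, and repeated indices are summed.

We use local frames $\{X_\alpha\}=\{X_a,X_i\}$ in which the $X_a$ span $\D$. The indices $a,b,d$ refer to $\D$, the indices $i,j$ to the remaining vector fields, and $\mu,\nu$ to coordinates on $Q$. If $\omega^\alpha=\omega^\alpha_\mu dq^\mu$ is the dual coframe, the quasi-velocities are $v^\alpha=\omega^\alpha_\mu\dot q^\mu$, and $\C$ is given by $v^j=0$. We set $[X_\alpha,X_\beta]=R^\gamma_{\alpha\beta}X_\gamma$, so that
\begin{equation}\label{structure}
d\omega^\gamma(X_\alpha,X_\beta)=-R^\gamma_{\alpha\beta}.
\end{equation}

The Euler-Lagrange covector of a function $F$ on $TQ$, along a curve $c$ in $Q$, is
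\[
\E(F)=\left(\frac{d}{dt}\fpd{F}{\dot q^\mu}-\fpd{F}{q^\mu}\right)dq^\mu .
\]
It is linear in $F$ and independent of the coordinates. When $F$ is the kinetic energy of a metric of any signature, the geodesics of that metric are the curves with $\E(F)=0$.

\begin{defi}
A curve $c$ is a nonholonomic trajectory of $(L,\D)$ if $\dot c$ lies in $\D$ and $\E(L)$ annihilates $\D$.
\end{defi}

Each $v\in\D$ is the initial velocity of a unique trajectory $c_v$, and the curves $\dot c_v$ are the integral curves of a vector field $\Gnh$ on $\C$ (see e.g.\ \cite{Bloch}). Along a trajectory we have $\E(L)=\lambda_i\omega^i=:\lambda$, where the functions $\lambda_i$ on $\C$ are the Lagrange multipliers.

\begin{defi}[\cite{BM}]
We call a symmetric $(0,2)$-tensor field $\hat g$ a $\D$-preserving modification of $g$ when it coincides with $g$ on $\D\times\D$. We call a Riemannian metric a geodesic extension of $(L,\D)$ when every nonholonomic trajectory is one of its geodesics.
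\end{defi}

\section{Geodesic extensions}\label{sec3}

Let $\hat g$ be a $\D$-preserving modification of $g$, possibly degenerate. We put $\hat L(v)=\frac12\hat g(v,v)$ and
\[
\theta_i(v)=\hat g(v,X_i)-g(v,X_i),\qquad v\in\D .
\]
In \cite{BM} the $X_i$ span the $g$-orthogonal complement $\D^g$, so that $\theta_i=\hat g_{ai}v^a$. We do not need this restriction. The two conditions are the following equations on $\C$:
\begin{eqnarray*}
(A)&&\theta_jR^j_{ab}v^a=0,\\
(B)&&\Gnh(\theta_i)+\theta_jR^j_{ia}v^a+\lambda_i=0 .
\end{eqnarray*}

\begin{lem}\label{lem}
Along every nonholonomic trajectory $c$,
\[
\E(\hat L)=-\big(\theta_jR^j_{ab}v^a\big)\,\omega^b+\big(\Gnh(\theta_i)+\theta_jR^j_{ia}v^a+\lambda_i\big)\,\omega^i .
\]
\end{lem}

\begin{proof}
The quadratic form $\hat L-L$ has no terms in $v^av^b$. Hence $\hat L-L=\Theta_jv^j$, where $\Theta_j=(\hat g_{aj}-g_{aj})v^a+\frac12(\hat g_{ij}-g_{ij})v^i$. At points of $\C$ we have $v^j=0$ and $\Theta_j=\theta_j$, so there the product rule gives
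\[
\fpd{(\hat L-L)}{\dot q^\mu}=\theta_j\,\omega^j_\mu,\qquad
\fpd{(\hat L-L)}{q^\mu}=\theta_j\,\fpd{\omega^j_\nu}{q^\mu}\,\dot q^\nu .
\]
Since $\dot c$ stays in $\C$, we may differentiate the first equality along $c$. Subtracting the second, we find
\[
\E(\hat L)-\E(L)=\Gnh(\theta_j)\,\omega^j+\theta_j\,d\omega^j(\dot c,\cdot\,).
\]
Now insert $\E(L)=\lambda_i\omega^i$ and $d\omega^j(\dot c,\cdot\,)=-R^j_{a\beta}v^a\omega^\beta$, which follows from (\ref{structure}).
\end{proof}

Every point of $\C$ is the velocity of a trajectory. So $(A)$ and $(B)$ together say that $\E(\hat L)$ vanishes along all trajectories. In particular, this pair of conditions does not depend on the frame, and it makes sense on all of $Q$.

\begin{prop}[Belrhazi and Mestdag]\label{main}
Let $\hat g$ be a $\D$-preserving modification of $g$.
\begin{enumerate}
\item Suppose that $\hat g$ is non-degenerate, of any signature. All nonholonomic trajectories are geodesics of $\hat g$ if and only if $(A)$ and $(B)$ hold.
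\item Suppose that $\hat g$, degenerate or not, satisfies $(A)$ and $(B)$. Then $(L,\D)$ has a geodesic extension $\tilde g$, defined on all of $Q$, with $\tilde g(v,\cdot\,)=\hat g(v,\cdot\,)$ for all $v\in\D$.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement is immediate from Lemma~\ref{lem}, since $\E(\hat L)=0$ is the geodesic equation of $\hat g$.

For the second, note that $\hat g$ is positive-definite on $\D$. The bundle map $TQ\to\D^*$, $w\mapsto\hat g(w,\cdot\,)|_\D$, thus restricts to an isomorphism on $\D$, and its kernel $\D^{\hat g}$ is a smooth complement of $\D$. On $TQ=\D\oplus\D^{\hat g}$ we take the orthogonal direct sum
\[
\tilde g=g|_{\D}\oplus g|_{\D^{\hat g}},
\]
which is a Riemannian metric. For $v\in\D$, the covectors $\tilde g(v,\cdot\,)$ and $\hat g(v,\cdot\,)$ agree on $\D$ and both vanish on $\D^{\hat g}$, so they are equal. Hence $\tilde g$ is a $\D$-preserving modification with the same $\theta_i$ as $\hat g$, and the first statement applies to it.
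\end{proof}

This completes the proof. Any other positive-definite fibre metric on $\D^{\hat g}$ would serve equally well, and in this way one obtains all Riemannian modifications with the given $\theta_i$.

For comparison, we note that \cite{BM} also states the first part in terms of Christoffel symbols, in a frame with $X_i\in\D^g$. This is only a matter of substitution. If $\nabla_{X_a}X_b=\Gamma^\alpha_{ab}X_\alpha$ for the Levi-Civita connection of $g$, then $\E(L)=g(\nabla_{\dot c}\dot c,\cdot\,)$ gives $\dot v^d=-\Gamma^d_{ab}v^av^b$ and $\lambda_i=g_{ij}\Gamma^j_{ab}v^av^b$. The trajectories are therefore geodesics of $\hat g$ exactly when $\hat\Gamma^d_{ab}v^av^b=\Gamma^d_{ab}v^av^b$ and $\hat\Gamma^i_{ab}v^av^b=0$, which are the equations $(*)$ of \cite{BM}. Our conditions become
\[
\hat g_{bj}R^j_{ad}v^av^b=0,\qquad
\hat g_{di}\Gamma^d_{ab}v^av^b=\big(g_{ij}\Gamma^j_{ab}+X_a(\hat g_{bi})-\hat g_{bj}R^j_{ai}\big)v^av^b .
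\]
The additional hypothesis in \cite{BM}, that $\hat g$ be non-degenerate on $\D^{\hat g}$, is automatic for a non-degenerate $\hat g$.

\section{Gauss-type conditions}\label{sec4}

Let $c_s$ be a family of curves with $c_0=c$, and let $J=\partial c_s/\partial s|_{s=0}$. The chain rule gives the first variation formula
\begin{equation}\label{variation}
\frac{d}{dt}\,\hat g(\dot c,J)=\frac{\partial}{\partial s}\Big|_{s=0}\hat L(\dot c_s)+\E(\hat L)(J).
\end{equation}
With $\hat g=g$ and $c_s(t)=c(t+s)$, it shows that $dL/dt=\lambda(\dot c)=0$ along trajectories.

The nonholonomic exponential map $\exp_q(v)=c_v(1)$ is defined on a starshaped neighbourhood $U_q$ of zero in $\D_q$ (see \cite{radial}). Since the equations of motion are invariant under rescaling of time, $\exp_q(tv)=c_v(t)$. The first Gauss-type condition is
\[
(G_1)\qquad \hat g\big(T_v\exp_q(v),T_v\exp_q(u)\big)=g(v,u),\qquad q\in Q,\ v\in U_q,\ u\in\D_q .
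\]

For the second, take $X_i\in\D^g$. Call a vector field $W=W^iX_i$ along a trajectory $c$ parallel if $\dot W^j+R^j_{ai}v^aW^i=0$. This notion is intrinsic: it comes from the derivative of sections $W$ of $\D^g$ along sections $Y$ of $\D$ given by the $\D^g$-component of $[Y,W]$. We ask that, for all $c$ and all parallel $W$,
\[
(G_2)\qquad \hat g(\dot c(t),W(t))+\int_0^t\lambda(W)\,d\tau=\hat g(\dot c(0),W(0)).
\]
In \cite{BM} the integral is written as $h(W)$, where $h$ is the covariant primitive of $\lambda$ with $h(0)=0$.

The next statement contains Propositions~8--10 of \cite{BM}. For $(G_1)$ we imitate the usual proof of the Gauss Lemma \cite{doCarmo}, which removes the need for a second-order expansion of $\exp_q$. For $(G_2)$ the computation is essentially that of \cite{BM}.

\begin{prop}
Let $\hat g$ be a Riemannian $\D$-preserving modification of $g$. Then $(G_1)$ implies $(A)$, and $(G_2)$ is equivalent to $(B)$. Moreover, $\hat g$ is a geodesic extension if and only if both $(G_1)$ and $(G_2)$ hold.
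\end{prop}

\begin{proof}
Take $c_s=c_{v+su}$. Then $J(t)=t\,T_{tv}\exp_q(u)$, and $\hat L(\dot c_s)=L(\dot c_s)=L(v+su)$. Formula (\ref{variation}) becomes
\[
\frac{d}{dt}\Big[\hat g(\dot c,J)-t\,g(v,u)\Big]=\E(\hat L)(J).
\]
The bracket vanishes at $t=0$, and $(G_1)$ at the point $tv$ says that it vanishes at time $t$. So $\E(\hat L)=0$ implies $(G_1)$. Conversely, $(G_1)$ gives $\E(\hat L)(J/t)=0$ for $0<t\le1$. As $t\to0$ we have $J/t\to u$, and therefore $\E(\hat L)(u)=0$ at $t=0$. By Lemma~\ref{lem} this is $(A)$ on $U_q$, and hence on $\D_q$ by homogeneity.

For a parallel $W$ we have $\hat g(\dot c,W)=\theta_iW^i$, so that
\[
\frac{d}{dt}\,\hat g(\dot c,W)+\lambda(W)=\big(\Gnh(\theta_i)+\theta_jR^j_{ia}v^a+\lambda_i\big)W^i .
\]
Since $\dot c(0)$ and $W(0)$ are arbitrary, $(G_2)$ is equivalent to $(B)$. The last claim now follows from Proposition~\ref{main}.
\end{proof}

\section{Chaplygin systems}\label{sec5}

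Suppose that $Q\to Q/G$ is a principal bundle, that $g$ is invariant, and that $\D$ is the horizontal distribution of a principal connection. Since our frames need not be orthogonal, we may take for $X_i$ the infinitesimal generators of a basis of the Lie algebra, and for $X_a$ the horizontal lifts of coordinate vector fields. Then $[X_a,X_i]=0$ and $[X_a,X_b]=B^j_{ab}X_j$, where the $B^j_{ab}$ represent the curvature. The sufficiency in the following statement is Proposition~11 of \cite{BM}.

\begin{prop}\label{chap}
A purely kinetic Chaplygin system has a $\D$-preserving geodesic extension if and only if $\Gnh$ has first integrals $p_i$, linear in the velocities, such that
\[
\big(p_j-g(v,X_j)\big)B^j_{ab}v^a=0 .
\]
\end{prop}

\begin{proof}
The flow of $X_i$ preserves $L$, so (\ref{variation}) with $\hat g=g$ and $J=X_i$ gives $\lambda_i=\Gnh(g(v,X_i))$. If we put $p_i=\hat g(v,X_i)$, then $(B)$ reads $\Gnh(p_i)=0$, and $(A)$ is the displayed equation. Any linear functions $p_i$ on $\D$ arise in this way from a modification, for instance the one with $\hat g(X_i,X_j)=0$. Now apply Proposition~\ref{main}.
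\end{proof}

\section{Example: the vertically rolling disk}\label{sec6}

Consider a disk of mass $M$ and radius $r$, with contact point $(x,y)$, heading $\varphi$ and rolling angle $\psi$. Here
\[
g=M(dx^2+dy^2)+I_1\,d\psi^2+I_2\,d\varphi^2,
\]
and $\D$ is spanned by $X_\varphi=\partial_\varphi$ and $X_\psi=\partial_\psi+r\cos\varphi\,\partial_x+r\sin\varphi\,\partial_y$. This is a Chaplygin system for the translations of the plane.

The bracket $[X_\varphi,X_\psi]=r(-\sin\varphi\,\partial_x+\cos\varphi\,\partial_y)$ is $g$-orthogonal to $\D$, so $p_x=p_y=0$ satisfies Proposition~\ref{chap}. Then $\D^{\hat g}$ is spanned by $\partial_x$ and $\partial_y$, and the direct sum in Proposition~\ref{main} is
\[
\tilde g=(I_1+Mr^2)\,d\psi^2+I_2\,d\varphi^2+M(dx-r\cos\varphi\,d\psi)^2+M(dy-r\sin\varphi\,d\psi)^2 .
\]
No differential equation or eigenvalue problem has to be solved. This metric belongs to the family found in Section~8.1 of \cite{BM}; see also \cite{AMM}.

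\section{Discussion and outlook}

The same argument covers the conformal modifications of \cite{BM2}. There one takes a non-degenerate $\D$-preserving modification $\hat g$ and a function $f$ on $Q$. The trajectories are required to be reparametrized geodesics of $e^{2f}\hat g$, with covariant acceleration $\dot f\,\dot c$. This means that $\E(e^{2f}\hat L)=\dot f\,e^{2f}\hat g(\dot c,\cdot\,)$. Along a trajectory, the product rule gives
\[
\E(e^{2f}\hat L)=e^{2f}\big(\E(\hat L)+2\dot f\,\hat g(\dot c,\cdot\,)-g(\dot c,\dot c)\,df\big),
\]
so the requirement is
\[
\E(\hat L)=g(\dot c,\dot c)\,df-\dot f\,\hat g(\dot c,\cdot\,).
\]
By Lemma~\ref{lem}, the components of this equation in a frame with $X_i\in\D^g$ are the conditions $(A')$ and $(B')$ of \cite{BM2}. They involve $\hat g$ only through $\hat g(v,\cdot\,)$ with $v\in\D$, so the same direct sum turns any solution into a Riemannian one.

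Our proof shortens the derivation of the conditions, but it does not decide whether they have a solution for a given system. For that question the prolongation method of \cite{BM} remains available. Since $(A)$ and $(B)$ are the consistency conditions of \cite{CM} for multipliers that are linear in the velocities, examples and obstructions from vakonomic mechanics may be useful as well.

\end{document}
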